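\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf The growth of the Lipschitz stability constant for a conformal class of anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract.} A conductivity $\gamma A$, with $A$ known and $\gamma$ constant on each of $N$ known subdomains, depends in a Lipschitz way on the local Dirichlet-to-Neumann map. The proofs of Alessandrini--Vessella and Gaburro--Sincich bound the Lipschitz constant by a tower of exponentials whose height grows with $N$. We prove the bound $\exp(e^{CN})$ under weaker hypotheses, and show that this rate is optimal in dimension $n\ge5$. A coordinate-free form of the bound is optimal for every $n\ge3$. We also remove the $C^{1,\alpha}$ assumption on the interfaces, at the price of a third exponential.}

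\section{Introduction}

This paper concerns the size of the constant in the Lipschitz stability estimate for conductivities which are piecewise constant multiples of a known matrix. We first describe the setting.

A body $\Omega\subset\R^n$ with symmetric, positive definite conductivity $\sigma$ carries potentials $u$ which solve
\begin{equation}\label{eq}
\dv(\sigma\nabla u)=0\quad\text{in }\Omega .
\end{equation}
The local Dirichlet-to-Neumann (D-N) map $\Lambda^\Sigma_\sigma$ sends a voltage supported in an open set $\Sigma\subset\partial\Omega$ to the current it produces on $\Sigma$. The problem of finding $\sigma$ from such data goes back to Calder\'on \cite{C}. For smooth isotropic conductivities, $n\ge3$ and full data, uniqueness was proved in \cite{SU} and logarithmic stability in \cite{A}. Smoothness assumptions cannot give more than logarithmic stability \cite{Ma}.

Alessandrini and Vessella \cite{AV} obtained Lipschitz stability for isotropic conductivities which are constant on each of $N$ known Lipschitz subdomains $D_j$, connected to $\Sigma$ through $C^{1,\alpha}$ portions of their boundaries. Gaburro and Sincich \cite{GS} extended this to
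\begin{equation}\label{class}
\sigma=\gamma A,\qquad \gamma=\sum_{j=1}^N\gamma_j\chi_{D_j},
\end{equation}
with $A$ a known Lipschitz matrix. Their estimate is
\begin{equation}\label{lip}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C_N\,\|\Lambda^\Sigma_{\sigma^{(1)}}-\Lambda^\Sigma_{\sigma^{(2)}}\| .
\end{equation}
Later work has enlarged the class of unknowns. Piecewise affine $\gamma$ is treated in \cite{ADGS,FGS}, and finite-dimensional spaces of piecewise analytic isotropic conductivities, with a non-explicit constant, in \cite{H}. For fully anisotropic unknowns see \cite{Ca1,Ca2}.

The growth of $C_N$ limits the resolution available at a given noise level, and much less is known about it; see the survey \cite{A3}. The proofs in \cite{AV,GS} lose a logarithm at every interface, so they bound $C_N$ by a tower of exponentials of unbounded height. For the Schr\"odinger equation with local data, R\"uland and Sincich \cite{RS} state a tower of height $N$. A single exponential is known when the unknown is in the zero order term and the data are complete \cite{BDFS}, but that proof uses complex geometrical optics solutions and does not cover discontinuous leading coefficients. In the other direction, Rondi \cite{R} showed that $C_N$ can be as large as $\exp(cN^{1/(2n-1)})$. We know of no earlier bound for $C_N$ by a fixed number of exponentials.

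We prove the following.
\begin{enumerate}
\item Under the hypotheses of \cite{GS}, $C_N\le\exp(e^{CN})$. The matrix $A$ may also jump across the interfaces, and $n=2$ is allowed. More precisely, $N$ can be replaced by the \emph{depth} $K$ of the partition, a coordinate-free count of the steps needed to reach any subdomain from $\Sigma$.
\item If the interfaces are only Lipschitz, \eqref{lip} still holds, with $C_N\le\exp(\exp(e^{CN}))$.
\item The bound $\exp(e^{CK})$ is optimal, up to the value of $C$, for every $n\ge3$. For $n\ge5$ the examples satisfy the Euclidean a-priori bounds uniformly in $N$, so $\exp(e^{CN})$ is the true worst-case growth in \eqref{lip}.
\item Even for $A=I$, and in every dimension, $C_N$ can exceed $\exp(cN^{3/2})$.
\end{enumerate}
Under the Euclidean a-priori bounds, we do not close the gap between (1) and (4) when $n\le4$ or when $A=I$. We also do not know whether the third exponential in (2) is needed.

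The upper bounds do not use asymptotics of Green's functions. We start from the monotonicity inequalities of \cite{KSS,I} and dualize them, in the spirit of the localized potentials of \cite{G,H}. This reduces the problem to propagating the smallness of a single function. The main point is then that smallness crosses a $C^{1,\alpha}$ interface with a H\"older modulus. This was known for $C^2$ and $C^{1,1}$ interfaces \cite{FLVW,CW,FVW}. As in \cite{LRR,LRL}, we use a Carleman weight which is steeper on the observed side. However, we apply the Carleman estimate on each side separately, and join the two estimates by unique continuation in a thin layer.

The lower bound uses a tube twisted by a hyperbolic automorphism of the torus, that is, Sol geometry (see \cite{BDV}). It is known from the theory of mixing that such automorphisms, combined with diffusion, damp all nonzero Fourier modes at a doubly exponential rate \cite{FW,FI}. Individual solutions of elliptic equations with doubly exponential decay in a cylinder were constructed in \cite{KLP}.

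Section 2 contains the assumptions and the results. Section 3 proves them, assuming a propagation of smallness estimate (Proposition \ref{prop}) whose proof occupies Section 4.

\section{Main results}

\subsection{Notation and definitions}

Let $n\ge2$ and $x=(x',x_n)$. Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r(x)$ and $B'_r(x')$, the centre being omitted when it is $0$. We set $Q_r=B_r'\times(-r,r)$ and $Q=Q_1$. For an open set $U$ let
\[U[d]=\{x\in U:\ \dist(x,\partial U)>d\}.\]
We fix $\alpha\in[0,1]$, $M\ge1$, $\rho\in(0,\frac1{100}]$ and $\bar\gamma\in(0,1)$. The value $\alpha=0$ stands for Lipschitz interfaces.

\begin{definition}\label{model}
A \emph{model interface} is the graph of a Lipschitz function $\varphi$ on $B_1'$ with $\varphi(0)=0$, $|\nabla\varphi|\le\frac14$ and, if $\alpha>0$, H\"older seminorm $[\nabla\varphi]_\alpha\le M$. Its \emph{sides} are
\[Q^\pm=\{x\in Q:\ \pm(x_n-\varphi(x'))>0\},\]
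and its \emph{core} is $Q^+[\rho]\cup Q^-[\rho]$. A \emph{model coefficient} is a symmetric matrix function $a$ on $Q$, with $M^{-1}I\le a\le MI$, which is $M$-Lipschitz on each side.
\end{definition}

For a bi-Lipschitz map $\Psi$ we write
\[\Psi^*\sigma=|\det D\Psi|\,(D\Psi)^{-1}(\sigma\circ\Psi)(D\Psi)^{-T}.\]
Vector fields are pulled back like gradients. Weak solutions and the integrals $\int\sigma F\cdot F$ are then preserved.

\subsection{Our assumptions}

\subsubsection{The domain and the class $\mathcal C$}

Throughout, $\Omega$ is a bounded Lipschitz domain and $\Sigma\subset\partial\Omega$ is open. The sets $D_1,\dots,D_N\subset\Omega$ are open and disjoint, and cover $\Omega$ up to a null set. The known matrix $A$ is symmetric, measurable, bounded and uniformly positive. The class $\mathcal C$ consists of the conductivities \eqref{class} with $\bar\gamma\le\gamma_j\le\bar\gamma^{-1}$.

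Let $H^{1/2}_{co}(\Sigma)$ be the space of traces of $H^1(\Omega)$ functions which are supported in $\Sigma$, with the trace norm. The local D-N map is the symmetric operator given by
\[\langle\Lambda^\Sigma_\sigma f,f\rangle=\min\Big\{\int_\Omega\sigma\nabla u\cdot\nabla u:\ u|_{\partial\Omega}=f\Big\},\qquad f\in H^{1/2}_{co}(\Sigma).\]
For $\sigma^{(i)}=\gamma^{(i)}A\in\mathcal C$ we put $\Lambda_i=\Lambda^\Sigma_{\sigma^{(i)}}$. We denote by $\|\Lambda_1-\Lambda_2\|_{\rm op}$ the operator norm from $H^{1/2}_{co}(\Sigma)$ to its dual, which is the norm used in \cite{AV,GS}. Its coordinate-free counterpart $\|\Lambda_1-\Lambda_2\|_A$ is the least $\varepsilon$ such that
\[|\langle(\Lambda_1-\Lambda_2)f,f\rangle|\le\varepsilon\langle\Lambda^\Sigma_Af,f\rangle\qquad\text{for all }f\in H^{1/2}_{co}(\Sigma).\]

\subsubsection{The depth of the partition}

\begin{definition}
An \emph{interior chart} is a bi-Lipschitz map $\Psi:Q\to\Omega$, together with a model interface, such that $\Psi^*A$ is a model coefficient and each of $\Psi(Q^+)$, $\Psi(Q^-)$ lies in a single $D_j$. The two subdomains may coincide.

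A \emph{boundary chart} is a bi-Lipschitz map $\Psi:Q\to\R^n$, together with a model interface, which satisfies these conditions on $Q^-$, while $\Psi(Q^+)\cap\overline\Omega=\emptyset$ and $\overline{\Psi(Q)}\cap\partial\Omega\subset\Sigma$.

A \emph{chain} is a boundary chart $\Psi_0$ followed by interior charts $\Psi_1,\Psi_2,\dots$ with the following property. For each $i\ge1$ the core of $\Psi_i$ contains a ball $B^i$ of radius $\rho$ such that $\Psi_i(B^i)$ lies in the image under $\Psi_{i-1}$ of the core of $\Psi_{i-1}$.

The \emph{depth} $K$ is the least integer such that every $D_j$ is met by some chain of at most $K$ charts.
\end{definition}

No regularity of $A$ or of the $D_j$ is required away from the chains.

\subsubsection{Euclidean a-priori information}

We say that (E) holds, with constants $r_0,L,V,\lambda,\bar A$, if:
\begin{enumerate}
\item[(E1)] $|\Omega|\le VNr_0^n$, the $D_j$ are connected, and $\partial\Omega$ and the $\partial D_j$ are of Lipschitz class with constants $r_0,L$;
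\item[(E2)] $\lambda^{-1}I\le A\le\lambda I$, and $A$ is $\bar A$-Lipschitz on each $D_j$;
\item[(E3)] every subdomain is the last term of a sequence $\R^n\setminus\overline\Omega,D_{j_1},\dots,D_{j_k}$ with the following property. Any two consecutive terms intersect $Q_{r_0/3}$, in suitable rigid coordinates, in the two sides of a graph $x_n=\phi(x')$. Here $\phi(0)=0$, $|\nabla\phi|\le L$ and, if $\alpha>0$, $[\nabla\phi]_\alpha\le Lr_0^{-\alpha}$. The first of these graphs lies in $\Sigma$.
\end{enumerate}
The hypotheses of \cite{GS} imply (E) with $\alpha>0$.

\begin{theorem}\label{main}
Suppose that the partition has finite depth $K$. Then for all $\sigma^{(1)},\sigma^{(2)}\in\mathcal C$,
\[
\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty(\Omega)}\le\|\Lambda_1-\Lambda_2\|_A\cdot
\begin{cases}\exp(e^{CK})&\text{if }\alpha>0,\\ \exp(\exp(e^{CK}))&\text{if }\alpha=0,\end{cases}
\]
where $C$ depends only on $n,\alpha,M,\rho,\bar\gamma$.
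\end{theorem}

\begin{corollary}\label{cor}
Suppose that {\rm(E)} holds. Then for all $\sigma^{(1)},\sigma^{(2)}\in\mathcal C$,
\[
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le\|\Lambda_1-\Lambda_2\|_{\rm op}\cdot
\begin{cases}\exp(e^{CN})&\text{if }\alpha>0,\\ \exp(\exp(e^{CN}))&\text{if }\alpha=0,\end{cases}
\]
where $C$ depends only on $n,\alpha,r_0,L,V,\lambda,\bar A,\bar\gamma$.
\end{corollary}

The depth can be much smaller than $N$. For a cube divided into $N$ unit cubes, with $A=I$ and $\Sigma$ a face, it is $O(N^{1/n})$.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\alpha=1$. There are $M,\rho,C$, depending only on $n$, with the following property. For every $N\ge4$ there exist $\Omega$, $\Sigma$, a smooth $A$, a partition into $N$ subdomains of depth $K\le CN$, and $\gamma^{(1)},\gamma^{(2)}$ as in \eqref{class} with values in $\{1,2\}$, such that
\begin{equation}\label{low}
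\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty(\Omega)}=1,\qquad\|\Lambda_1-\Lambda_2\|_A\le4\exp(-2^{N-4}).
\end{equation}
If $n\ge5$, the examples can be chosen so that {\rm(E)} holds and $A$ is Lipschitz on all of $\Omega$, with constants independent of $N$.
\end{theorem}

\begin{proposition}\label{iso}
Let $n\ge2$, $A=I$, $\Omega=(0,\pi)^{n-1}\times(0,N)$ and $D_j=\Omega\cap\{j-1<x_n<j\}$, and let $\Sigma$ be the face $x_n=N$. If $\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty}\le C_N\|\Lambda_1-\Lambda_2\|_A$ on $\mathcal C$, then
\[C_N\ge\prod_{m=1}^{N-1}2\sinh^2\sqrt m=\exp\big(\tfrac43N^{3/2}+O(N)\big).\]
\end{proposition}

\begin{remark}
Under (E) we have $\|\cdot\|_{\rm op}\le\lambda\|\cdot\|_A$, so both lower bounds apply to the usual norm as well. In particular, let $n\ge5$ and fix the a-priori data of the examples in Theorem \ref{sharp}. Then the best constant in \eqref{lip} over all configurations satisfying (E) obeys
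\[cN\le\log\log C_N\le CN\qquad\text{for large }N.\]
\end{remark}

\section{Proof of the main results}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n,\alpha,M,\rho,\bar\gamma$. We put $\sigma=\sigma^{(1)}$ and $\delta=\gamma^{(2)}-\gamma^{(1)}$.

\subsection{Measurable conductivities: monotonicity and duality}

If $u$ solves \eqref{eq} with trace $f\in H^{1/2}_{co}(\Sigma)$, then \cite{KSS,I}
\begin{equation}\label{mono}
\int_\Omega\frac{\delta}{\gamma^{(2)}}\,\sigma\nabla u\cdot\nabla u\le\langle(\Lambda_2-\Lambda_1)f,f\rangle\le\int_\Omega\frac{\delta}{\gamma^{(1)}}\,\sigma\nabla u\cdot\nabla u .
\end{equation}
The second inequality is the Dirichlet principle. For the first, let $u_2$ be the solution for $\sigma^{(2)}$ with trace $f$, and let $w=\nabla u_2-(\gamma^{(1)}/\gamma^{(2)})\nabla u$. Expand $\int\sigma^{(2)}w\cdot w\ge0$ and use $\int\sigma\nabla u\cdot\nabla u_2=\langle\Lambda_1f,f\rangle$.

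Fix a boundary chart $\Psi_0$. As in \cite{AV,GS} we enlarge the domain, setting
\[D_0=\Psi_0(Q^+),\qquad\Omega_0=\Omega\cup\Psi_0(Q).\]
On $D_0$ we put $\gamma^{(i)}=1$ and define $A$ by $\Psi_0^*A=I$. We give $L^2(\Omega_0;\R^n)$ the scalar product $(F,G)=\int\sigma F\cdot G$, with norm $\|F\|$, and write $\|F\|_S=\|\chi_SF\|$.

Let $\varepsilon>\|\Lambda_1-\Lambda_2\|_A$. If $u\in H^1_0(\Omega_0)$, then $f=u|_{\partial\Omega}$ belongs to $H^{1/2}_{co}(\Sigma)$ and
\begin{equation}\label{data}
|\langle(\Lambda_2-\Lambda_1)f,f\rangle|\le C\varepsilon\|\nabla u\|^2 .
\end{equation}
This is the only property of $\varepsilon$ that we use.

\begin{lemma}\label{dual}
Let $D$ be one of $D_1,\dots,D_N$, and let $F\in L^2(\Omega_0;\R^n)$ vanish outside $D$. There exist a field $F_1$ vanishing in $D$, with $\|F_1\|\le C\|F\|$, and $v\in H^1_0(\Omega_0)$ such that
\begin{gather*}
\dv(\sigma\nabla v)=\dv\big(\sigma|\delta|^{1/2}(F-F_1)\big)\quad\text{in }\Omega_0,\\
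\|\nabla v\|\le C\|\delta\|_{L^\infty}^{1/2}\|F\|,\qquad\|\nabla v\|_{D_0}\le C\varepsilon^{1/2}\|F\| .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the closed subspace $\nabla H^1_0(\Omega_0)$. If $G$ vanishes outside $D_0$ and $\nabla u=\Pi G$, then $u$ solves \eqref{eq} and $\|\nabla u\|\le\|G\|$. Use the first inequality in \eqref{mono} if $\delta\ge0$ on $D$, and the second otherwise. With \eqref{data} this gives
\[\big\||\delta|^{1/2}\Pi G\big\|_D^2\le C\Big(\big\||\delta|^{1/2}\Pi G\big\|^2_{\Omega\setminus D}+\varepsilon\|G\|^2\Big).\]
Hence the linear functional
\[\big[\chi_{\Omega\setminus D}|\delta|^{1/2}\Pi G,\ \varepsilon^{1/2}G\big]\longmapsto(|\delta|^{1/2}F,\Pi G)\]
has norm at most $C\|F\|$ on a subspace of $L^2(\Omega\setminus D;\R^n)\oplus L^2(D_0;\R^n)$. By the Riesz theorem there are $F_1$ and $F_2$ in these two spaces, of norm at most $C\|F\|$, such that
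\[\big(|\delta|^{1/2}(F-F_1),\Pi G\big)=\varepsilon^{1/2}(F_2,G)\]
for all such $G$. Define $v$ by $\nabla v=\Pi\big(|\delta|^{1/2}(F-F_1)\big)$. Then $\nabla v=\varepsilon^{1/2}F_2$ on $D_0$, and the lemma follows.
\end{proof}

\subsection{Piecewise Lipschitz conductivities: unique continuation}

Let $z^\pm=\pm e_n/2$ and
\[Z^\pm=\overline{B_{1/20}(z^\pm)}\cup\overline{B_{1/20}(z^\pm+e_1/3)}.\]
For any model interface, $Z^\pm\subset B_{2/5}(z^\pm)\subset Q^\pm[\rho]$. In the next statement $\|F\|_S^2=\int_SaF\cdot F$.

\begin{proposition}[Propagation of smallness across an interface]\label{prop}
There is a function
\[\omega(t)=\min\{1,C\exp(-c|\log t|^\kappa)\},\qquad0<t\le1,\]
with $\omega(t)\ge t$ and $0<\kappa\le1$, depending only on $n,\alpha,M,\rho$, such that $\kappa=1$ if $\alpha>0$ and the following holds.

Let $a$ be a model coefficient, $Z\in\{\emptyset,Z^+,Z^-\}$ and $U=(Q^+\cup Q^-)\setminus Z$. Let $B\subset U[\rho]$ be a ball of radius $\rho$. If $v\in H^1(Q\setminus Z)$ solves $\dv(a\nabla v)=\dv(aF)$ in $Q\setminus Z$ and
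\[\|\nabla v\|_{Q\setminus Z}\le1,\qquad\|\nabla v\|_B\le t,\qquad\|F\|_{Q\setminus Z}\le t,\]
then $\|\nabla v\|_{U[\rho]}\le\omega(t)$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

Let $E=\|\delta\|_{L^\infty(\Omega)}$. We may assume $\varepsilon<E$. Take a chain of at most $K$ charts which meets a subdomain where $|\delta|=E$. Build $\Omega_0$ from its first chart, and put $B^0=B_\rho(z^+)$. Each $\Psi_i^*\sigma$ is a model coefficient with constant $M/\bar\gamma$. Let $\omega$ be the corresponding function in Proposition \ref{prop}, and set
\[t_0=(\varepsilon/E)^{1/2},\qquad t_{j+1}=\omega(t_j),\qquad d_i=\big(E^{-1}\|\delta\|_{L^\infty(\Psi_i(Q))}\big)^{1/2},\qquad d_{-1}=0.\]
The sequence $t_j$ is nondecreasing. We prove by induction on $k$ that
\begin{equation}\label{claim}
d_k\le t_{2k+1}.
\end{equation}

Assume this for all smaller indices. If every subdomain met by $\Psi_k$ is met by an earlier chart, there is nothing to prove. Otherwise let $D\subset\Omega$ be a subdomain which is met for the first time. The side of $\Psi_k$ containing $B^k$ is mapped into $D_0$ if $k=0$, and into a subdomain met by $\Psi_{k-1}$ if $k\ge1$. So it is the other side which is mapped into $D$. Let $z$ and $Z$ be the point $z^\pm$ and the set $Z^\pm$ on that side.

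Fix $\zeta\in C_c^\infty(B_{1/20})$ with integral one, and let
\[G_0(x)=e_1\int_0^{1/3}\zeta(x-z-se_1)\,ds .\]
This field is supported in $B_{2/5}(z)$, and $\dv G_0=\zeta(\cdot-z)-\zeta(\cdot-z-e_1/3)$ is supported in $Z$. Let $F$ be the field on $D$ which reads $(\Psi_k^*\sigma)^{-1}G_0$ in the chart $\Psi_k$ and vanishes elsewhere. Then $\|F\|\le C$.

Apply Lemma \ref{dual} and multiply by $c_1E^{-1/2}$, with $c_1$ a small constant. We obtain $v$ and $\tilde F$ with
\begin{equation}\label{veq}
\dv(\sigma\nabla v)=c_1\big(|\delta|_D|/E\big)^{1/2}\dv(\sigma F)+\dv(\sigma\tilde F)\quad\text{in }\Omega_0,
\end{equation}
where $\delta|_D$ is the value of $\delta$ on $D$. Moreover $\|\nabla v\|\le1$, $\|\nabla v\|_{D_0}\le t_0$, $\tilde F=0$ on $D$, and
\[\|\tilde F\|_{\Psi_i(Q)}\le d_i\quad(i<k),\qquad\|\tilde F\|_{\Psi_k(Q)}\le d_{k-1}.\]

Let $m_i=\|\nabla v\|_{\Psi_i(B^i)}$, so that $m_0\le t_0$. For $i<k$ the field $F$ vanishes on $\Psi_i(Q)$, and $d_i\le t_{2i+1}$. By Proposition \ref{prop} with the empty set removed, $m_i\le t_{2i}$ implies $m_{i+1}\le\omega(t_{2i+1})=t_{2i+2}$. Therefore $m_k\le t_{2k}$.

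In the chart $\Psi_k$ the first source in \eqref{veq} is supported in $Z$, and $d_{k-1}\le t_{2k}$. Proposition \ref{prop} gives $\|\nabla v\|_{\Psi_k(U[\rho])}\le\omega(t_{2k})$. In this chart, test \eqref{veq} with a fixed $\psi\in C_c^\infty(B_{1/5}(z))$ equal to one on $B_{1/10}(z)$. We have $\int G_0\cdot\nabla\psi=-1$, and $\nabla\psi$ is supported in $U[\rho]$. Hence
\[\big(|\delta|_D|/E\big)^{1/2}\le C\|\nabla v\|_{\Psi_k(U[\rho])}.\]
This constant $C$ does not depend on $\omega$. We may therefore take $\omega$ from the outset to be $\min\{1,C\omega_0\}$, where $\omega_0$ is the function provided by Proposition \ref{prop}. Using $\omega_0$ in the last application, we get $d_k\le\max\{d_{k-1},\omega(t_{2k})\}=t_{2k+1}$. This proves \eqref{claim}.

Some $d_k$ with $k<K$ equals one, so $t_{2K}=1$. The numbers $y_j=-\log t_j\ge0$ satisfy $y_{j+1}\ge cy_j^\kappa-\log C$. Hence
\[1+y_j\le C(1+y_{j+1})^{1/\kappa},\qquad y_{2K}=0.\]
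It follows that $y_0\le e^{CK}$ if $\kappa=1$, and $y_0\le\exp(e^{CK})$ in any case. Since $E=\varepsilon e^{2y_0}$, the theorem follows on letting $\varepsilon$ decrease to $\|\Lambda_1-\Lambda_2\|_A$.\qed

\subsection{Proof of Corollary \ref{cor}}

Here constants depend on the data listed in the corollary. Take a sequence as in (E3), without repetitions. At each interface we use the chart $\Psi(x)=\frac{r_0}4\big(x'/(4+4L),x_n\big)$ in the given rigid coordinates, reversing $x_n$ if necessary. These are charts for a suitable $M$.

For $h$ small in terms of $r_0$ and $L$, the sets $D_j[h]$ are connected \cite[Section 5]{ARRV} and contain those points $\Psi(z^\pm)$ which lie in $D_j$. Fix such an $h$. Join two points of $D_j[h]$ by a shortest sequence $x_i\in D_j[h]$ with steps at most $h/100$. The balls $B_{h/200}(x_{2i})$ are disjoint, so the sequence has at most $C|D_j|h^{-n}$ terms. At $x_i$ we use the chart $x\mapsto x_i+\frac h4(x-z^+)$, with $\varphi=0$.

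The images of the cores of consecutive charts share a ball of radius $ch$. For small $\rho$ we have therefore built a chain, and
\[K\le C(N+|\Omega|h^{-n})\le CN.\]

It remains to check \eqref{data} for $\varepsilon>\|\Lambda_1-\Lambda_2\|_{\rm op}$. Let $u\in H^1_0(\Omega_0)$. Reflect $u|_{D_0}$ by the map of $Q^+$ onto $Q^-$ which is affine on vertical segments and fixes the interface. This gives an element of $H^1_0(\Psi_0(Q))$ with the same trace $f$ on $\partial\Omega$. By the Poincar\'e inequality in $\Psi_0(Q)$, $\|f\|_{H^{1/2}}\le C\|\nabla u\|_{D_0}$, and \eqref{data} follows.\qed

\subsection{Proof of Theorem \ref{sharp}}

\emph{The model.} Let $\T^2=\R^2/2\pi\mathbb Z^2$, let $Y$ be the unit ball of $\R^{n-3}$ (a point if $n=3$), and let $m=N-2$. The matrix
\[H=\begin{pmatrix}5&2\\2&1\end{pmatrix}=H_2H_1,\qquad H_1=\begin{pmatrix}1&0\\2&1\end{pmatrix},\quad H_2=\begin{pmatrix}1&2\\0&1\end{pmatrix},\]
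is positive definite, with eigenvalues $\mu^{\pm1}$, where $\mu=(1+\sqrt2)^2$. On $\T^2\times\R^{n-3}\times\R$, with coordinates $(\theta,y,t)$, define $A$ by
\[A\nabla u\cdot\nabla u=|H^{-t}\nabla_\theta u|^2+|\nabla_yu|^2+|\partial_tu|^2 .\]
It is invariant under translations in $\theta$ and under $S(\theta,y,t)=(H\theta,y,t-1)$.

Let $\Omega=\T^2\times Y\times(0,m+1)$ and $\Sigma=\T^2\times Y\times\{0\}$. The subdomains are the layers $\{j-1<t<j\}$, $1\le j\le m$, and the two halves
\[D_\pm=\{(\theta,y,t)\in\Omega:\ t>m,\ \pm\cos(H^m\theta)_1>0\}\]
of the last layer. We take $\gamma^{(1)}=1+\chi_{D_+}$ and $\gamma^{(2)}=1+\chi_{D_-}$. The translation $\mathcal T$ of $\theta$ by $H^{-m}(\pi,0)$ exchanges them. Since \eqref{low} is invariant under changes of coordinates, we prove it in the model and embed the model in $\R^n$ afterwards.

\emph{Decay of the nonzero modes.} In this proof $\|F\|^2=\int AF\cdot F$. Let $u$ be the solution for the conductivity $A$ with trace $f\in H^{1/2}_{co}(\Sigma)$. Its Fourier coefficients $u_k(y,t)$, $k\in\mathbb Z^2$, solve
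\[\partial_t^2u_k+\Delta_yu_k=|H^{-t}k|^2u_k\]
and vanish for $y\in\partial Y$ and for $t=m+1$. Let $e_k(t)$ be the integral of $|\nabla u_k|^2+|H^{-t'}k|^2|u_k|^2$ over $y\in Y$, $t'>t$. For almost every $t$, integration by parts gives $e_k(t)=-\mathrm{Re}\int_Y\bar u_k\partial_tu_k$. Hence
\[-e_k'(t)\ge\int_Y|\partial_tu_k|^2+|H^{-t}k|^2|u_k|^2\ge2|H^{-t}k|\,e_k(t).\]
The eigenvectors of $H$ are $(1,-1\pm\sqrt2)$. The components $k_\pm$ of $k\ne0$ along the corresponding unit vectors satisfy
\[|k_+k_-|=8^{-1/2}\,|(k_1-k_2)^2-2k_2^2|\ge8^{-1/2}.\]
Using only the intervals $(0,1)$ and $(m-1,m)$, we find
\[\int_0^m|H^{-t}k|\,dt\ge\mu^{-1}|k_+|+\mu^{m-1}|k_-|\ge2\cdot8^{-1/4}\mu^{(m-2)/2}\ge2^{N-4}=:\nu .\]
So $e_k(m)\le e^{-2\nu}e_k(0)$ for all $k\neq0$. The mode $k=0$ is invariant under $\mathcal T$. The field $F=\chi_{\{t>m\}}\nabla u$ therefore satisfies
\begin{equation}\label{almost}
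\|F\circ\mathcal T-F\|\le2e^{-\nu}\|\nabla u\| .
\end{equation}

\emph{The D-N maps.} Minimizing over $u+w$, with $w\in H^1_0(\Omega)$, gives $\langle\Lambda_if,f\rangle=\|\nabla u\|^2+\mathcal B_i(F)$, where
\[\mathcal B_i(F)=\int(\gamma^{(i)}-1)AF\cdot F+\min_w\int2(\gamma^{(i)}-1)AF\cdot\nabla w+\gamma^{(i)}A\nabla w\cdot\nabla w .\]
This formula defines a quadratic form on all square integrable fields. Its first term lies in $[0,\|F\|^2]$ and its second in $[-\|F\|^2,0]$, so it has norm at most one. Also $\mathcal B_1(F)=\mathcal B_2(F\circ\mathcal T)$. By \eqref{almost},
\[|\langle(\Lambda_1-\Lambda_2)f,f\rangle|\le\|F\circ\mathcal T-F\|\,\|F\circ\mathcal T+F\|\le4e^{-\nu}\langle\Lambda^\Sigma_Af,f\rangle .\]
This proves \eqref{low}.

\emph{Embedding for $n\ge3$.} The manifold $\T^2\times\R$ is diffeomorphic to a toroidal shell in $\R^3$. So $\Omega$ is realized as a Lipschitz domain in $\R^n$, and we push $A$ forward.

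Take a small boundary chart $\Psi$ around $(\theta,y,t)=0$, and a finite chain through the first layer from $\Psi$ to $S^{-1}\Psi$. Its images under the powers of $S^{-1}$ lead to $S^{-m}\Psi$, which enters $D_+$. The image under $S^{-m}$ of another fixed finite sequence of charts then leads to $D_-$. Since $S$ preserves $A$, the constants $M,\rho$ are independent of $N$, and $K\le CN$.

\emph{Periodic embedding for $n\ge5$.} Consider the embedding
\[\Phi_0(\theta,y)=(e^{y_1+i\theta_1},e^{y_2+i\theta_2},y_3,\dots,y_{n-3})\in\mathbb C^2\times\R^{n-5}=\R^{n-1}.\]
We claim that $\Phi_0$ is isotopic to $\Phi_0\circ H$, where $H$ acts on $\theta$. This is a known property of the standard torus in four dimensions \cite{Mo}, and we recall the argument.

Identify $\{z_1\ne0\}\subset\mathbb C^2$ with $S^1\times\R^3$ by $\theta_1=\arg z_1$ and $p=(\log|z_1|,z_2)$. Let $R(\beta)$ be the rotation of $\R^3$ by the angle $\beta$ about the first axis. The map $(\theta_1,p)\mapsto(\theta_1,R(2\theta_1)p)$ carries $\Phi_0$ to $\Phi_0\circ H_1$. It is smoothly isotopic to the identity, because the loop $\theta_1\mapsto R(2\theta_1)$ is trivial in $\pi_1(SO(3))=\mathbb Z/2$. Exchanging $z_1$ and $z_2$, we see that $\Phi_0$ is also isotopic to $\Phi_0\circ H_2$. Hence $\Phi_0\circ H_1$ is isotopic to $\Phi_0\circ H_2H_1$, which proves the claim.

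Take such an isotopy $\Phi_t$, $0\le t\le1$, constant near its ends, and extend it to $t\in\R$ by $\Phi_{t+1}=\Phi_t\circ H$. Then $\Xi(\theta,y,t)=(\Phi_t(\theta,y),t)$ is a smooth embedding into $\R^n$ with $\Xi\circ S=\Xi-e_n$. So the tube $\Xi(\T^2\times\overline Y\times\R)$ and the push-forward of $A$ are smooth and $1$-periodic in $x_n$. The subdomains are translates of three fixed Lipschitz domains, and their interfaces contain fixed smooth portions. All the constants in (E) are thus independent of $N$.\qed

\subsection{Proof of Proposition \ref{iso}}

A harmonic function with trace in $H^{1/2}_{co}(\Sigma)$ is a series of modes $\psi(x')\sinh(\xi x_n)$. Here $\psi$ is a normalized Dirichlet eigenfunction of $(0,\pi)^{n-1}$, with eigenvalue $\xi^2\in\mathbb N$. The modes are orthogonal in energy on every $D_j$. The energy of a mode is $\xi\sinh\xi\cosh((2j-1)\xi)$ in $D_j$, and $\frac\xi2\sinh(2N\xi)$ in $\Omega$.

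The quotient $\cosh((2j-1)\xi)/\cosh\xi$ is a polynomial of degree $j-1$ in $\cosh2\xi$. So there is $\delta=\sum\delta_j\chi_{D_j}$ with
\[\sum_{j=1}^N\delta_j\cosh((2j-1)\xi)=P(\cosh2\xi)\cosh\xi,\qquad P(X)=\prod_{m=1}^{N-1}(X-\cosh2\sqrt m).\]
For a mode $u$,
\[\frac{\int\delta|\nabla u|^2}{\int|\nabla u|^2}=\frac{P(\cosh2\xi)\sinh2\xi}{\sinh2N\xi}.\]
This vanishes if $\xi^2<N$. Otherwise it lies in $[0,1/N]$, because $0\le P(\cosh2\xi)\le\cosh^{N-1}2\xi$ and $\sinh Nx\ge N\sinh x\cosh^{N-1}x$ for $x\ge0$. By \eqref{mono}, the D-N maps of $1$ and $1+s\delta$ differ by at most $s/N+O(s^2)$ as $s\downarrow0$. On the other hand, setting $\xi=0$ gives $\max|\delta_j|\ge|P(1)|/N$. Hence $C_N\ge|P(1)|$, which is the stated product.\qed

\section{Proof of technical propositions}

In this section all norms are ordinary Lebesgue or Sobolev norms. We use the following interior estimate \cite[Theorem 5.1]{ARRV}. Let $a$ be symmetric, elliptic and Lipschitz in a bounded open set $U$. Let $G\subset U[d]$ be a connected open set containing a ball $B$ of radius $d$. If $\dv(a\nabla u)=\dv F$ in $U$ and $\|u\|_{L^2(U)}\le1$, then
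\begin{equation}\label{int}
\|u\|_{L^2(B)}+\|F\|_{L^2(U)}\le t\le1\quad\Longrightarrow\quad\|u\|_{L^2(G)}\le Ct^\vartheta .
\end{equation}
Here $C$ and $\vartheta>0$ depend only on $n$, $d$, an upper bound for $|U|$, and the bounds on $a$.

Given a model interface $\Gamma$ and a model coefficient $a$, we write $s(x)=x_n-\varphi(x')$. We denote by $a^-$ the Lipschitz, elliptic extension of $a|_{Q^-}$ to $Q$ which is independent of $x_n$ in $Q^+$.

\subsection{A logarithmic estimate}

The first lemma is the standard cone argument (compare \cite[Theorem 5.3]{ARRV}). It does not use the H\"older continuity of $\nabla\varphi$. Let $B^*=B_{1/8}(e_n/2)$.

\begin{lemma}\label{log}
There is a constant $p\ge1$ with the following property. Let $a$ be a model coefficient and $\dv(a\nabla u)=0$ in $B_1$. If $\|u\|_{L^2(B_1)}\le1$ and $\|u\|_{L^2(B^*)}\le t\le1$, then
\begin{equation}\label{cone}
\|u\|_{H^1(B_{1/2}\cap\{s>d\})}\le Cd^{-p}\,t^{cd^p},\qquad0<d<1 .
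\end{equation}
Moreover, every solution in $B_1$ satisfies
\begin{equation}\label{micro}
\|u\|_{L^2(B_{1/4})}\le\eta\|u\|_{L^2(B_1)}+\exp(C\eta^{-p})\|u\|_{L^2(B^*)},\qquad0<\eta<1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{int}, the norm of $u$ on $B_{3/4}\cap\{s>1/50\}$ is at most $Ct^\vartheta$. Let $x_0\in B_{1/2}$ with $s(x_0)>d$. Choose points $x_k$ vertically above $x_0$ with $s_k:=s(x_k)=(10/9)^ks(x_0)$, stopping as soon as $s_k\ge1/10$. There are at most $C(1+|\log d|)$ of them, and
\[B_{s_{k-1}/8}(x_{k-1})\subset B_{s_k/4}(x_k),\qquad B_{s_k/2}(x_k)\subset B_1\cap Q^+ .\]
Applying \eqref{int}, rescaled, in these balls from the top down gives $\|u\|_{L^2(B_{s_0/8}(x_0))}\le Ct^{cd^p}$. The Caccioppoli inequality and a covering give \eqref{cone}, after increasing $p$.

By Meyers' theorem \cite{Me}, $\|\nabla u\|_{L^q(B_{1/2})}\le C$ for some $q>2$. So $\|\nabla u\|_{L^2(B_{1/2}\cap\{0<s\le d\})}\le Cd^c$. For $t<1/3$ take $d=|\log t|^{-1/(2p)}$. With \eqref{cone} we get
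\[\|\nabla u\|_{L^2(B_{1/2}\cap Q^+)}\le C|\log t|^{-c}.\]
In $B_{1/2}$ we have $\dv(a^-\nabla u)=\dv((a^--a)\nabla u)$, and $a^--a$ vanishes in $Q^-$. Also $u$ has norm at most $Ct^\vartheta$ on $B_{1/20}(e_n/8)$. Thus \eqref{int}, applied to $a^-$, gives $\|u\|_{L^2(B_{1/4})}\le C|\log t|^{-c}$.

To prove \eqref{micro}, normalize $\|u\|_{L^2(B_1)}=1$ and let $t=\|u\|_{L^2(B^*)}$. If $t\le\exp(-C'\eta^{-1/c})$ with $C'$ large, the left side is at most $\eta$. Otherwise it is at most $1\le t\exp(C'\eta^{-1/c})$. It remains to increase $p$.
\end{proof}

\subsection{A one-sided Carleman estimate}

\begin{lemma}\label{carl}
Let $0<\beta\le\frac12$. Let $b$ be a symmetric matrix function on $B_{r_1}$, locally Lipschitz in $\{y_n\ne0\}$, with
\[M_1^{-1}I\le b\le M_1I,\qquad|\nabla b|\le M_1|y_n|^{2\beta-1}.\]
Put $g(y_n)=y_n+|y_n|^{1+\beta}$ and $\phi_\mu(y)=g(y_n)-\mu|y'|^2$. There are $r>0$ and $R,C\ge1$, depending only on $n,\beta,M_1,r_1$, such that
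\[\tau\|e^{\tau\phi_\mu}v/y_n\|_{L^2}\le C\|e^{\tau\phi_\mu}\dv(b\nabla v)\|_{L^2}\]
for all $\mu\in[0,1]$, $\tau>0$ and $v\in H^2$ with compact support in $B_r\cap\{|y_n|\ge R/\tau\}$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\mu$, $w=e^{\tau\phi}v$, $X=b\nabla\phi$, $q=X\cdot\nabla\phi$, $\epsilon=r^\beta$ and
\[k=g''=\beta(1+\beta)|y_n|^{\beta-1}.\]
In $B_r$ we have $\nabla\phi=e_n+O(\epsilon)$, $1+|\nabla b|=O(\epsilon k)$ and $k|y_n|=O(\epsilon)$. Consequently $q=b_{nn}+O(\epsilon)$ and, up to errors $O(\epsilon k)$,
\begin{equation}\label{symb}
\partial_jX_i=kb_{in}\delta_{jn},\quad\dv X=kb_{nn},\quad\nabla q=2kb_{nn}e_n,\quad\dv(qX)=3kb_{nn}^2 .
\end{equation}
Let $m=2kb_{nn}$ and
\[Sw=\dv(b\nabla w)+\tau^2qw,\qquad Tw=-\tau(2X\cdot\nabla w+mw).\]
Then
\[f:=e^{\tau\phi}\dv(b\nabla v)=Sw+Tw+\tau(m-\dv X)w.\]
Integrating by parts, with summation over repeated indices,
\begin{align*}
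\int Sw\,Tw={}&\tau\int2b_{jl}\,\partial_jX_i\,\partial_lw\,\partial_iw-\partial_i(X_ib_{jl})\,\partial_jw\,\partial_lw+m\,b\nabla w\cdot\nabla w\\
&+\tau^3\int(\dv(qX)-mq)w^2+\tau\int w\,b\nabla m\cdot\nabla w .
\end{align*}
Put $\mathcal I=\int k(\tau|\nabla w|^2+\tau^3w^2)$. On the support of $w$ we have $|\nabla m|\le Ck/|y_n|\le Ck\tau/R$, so the last term is $O(\mathcal I/R)$. By \eqref{symb},
\[\int Sw\,Tw=\int\tau k\big(2(b\nabla w)_n^2+b_{nn}\,b\nabla w\cdot\nabla w\big)+\tau^3kb_{nn}^2w^2+O(\epsilon+R^{-1})\,\mathcal I .\]
This is at least $c\,\mathcal I$ if $r$ is small and $R$ is large.

On the support of $w$ we also have $k\le C\epsilon\tau$, so $\|\tau kw\|_{L^2}^2\le C\epsilon\mathcal I$. Hence
\[\|Tw\|_{L^2}^2+2c\,\mathcal I\le\|Sw+Tw\|_{L^2}^2\le2\|f\|_{L^2}^2+C\epsilon\mathcal I.\]
For small $r$ this gives $\tau\|X\cdot\nabla w\|_{L^2}\le C\|f\|_{L^2}$. Finally,
\[2\int\frac{w\,X\cdot\nabla w}{y_n}=\int(X_n-y_n\dv X)\frac{w^2}{y_n^2}\ge c\int\frac{w^2}{y_n^2},\]
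so $\|w/y_n\|_{L^2}\le C\|X\cdot\nabla w\|_{L^2}$.
\end{proof}

Where $|y_n|$ is of order $1/\tau$, the lemma gains a factor $\tau^2$. This is exactly the cost of cutting off a solution at that distance from the interface, and it is what allows us to work without interface terms.

\subsection{Crossing the interface}

\begin{lemma}\label{cross}
Let $a$ be a model coefficient and $\dv(a\nabla u)=0$ in $B_1$, with $\|u\|_{L^2(B_1)}\le1$ and $\|u\|_{L^2(B^*)}\le t\le1$. There is a ball $\tilde B\subset B_{1/2}\cap Q^-[c]$ of radius $c$ such that
\[\|u\|_{L^2(\tilde B)}\le C\exp(-c|\log t|^\kappa),\]
where $\kappa=1$ if $\alpha>0$, and $\kappa=1/(2p)$ if $\alpha=0$.
\end{lemma}

\begin{proof}
We may assume that $t$ is small. Note that $\|u\|_{H^1(B_{1/2})}\le C$.

\emph{Step 1: coordinates.} Suppose first that $\alpha>0$. Let $\varphi_d$ be the mollification of $\varphi$ with a nonnegative kernel supported in $B_d'$, and put
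\[\Theta(y)=(y',\,y_n+\varphi_{|y_n|}(y')).\]
Since $|\partial_d\varphi_d|\le\frac14$, the map $\Theta$ is bi-Lipschitz near $0$ and $\frac34\le s(\Theta(y))/y_n\le\frac54$. It is smooth for $y_n\ne0$, with $|D^2\Theta|\le C|y_n|^{\alpha-1}$. So Lemma \ref{carl} applies to $b=\Theta^*a$, with $\beta=\alpha/2$.

If $\alpha=0$, let $x_0'$ maximize $\varphi(x')-100|x'|^2$. Then $|x_0'|\le1/400$, and the paraboloid $P(x')=\varphi(x_0')+100(|x'|^2-|x_0'|^2)$ touches $\varphi$ from above at $x_0'$. Put
\[\Theta(y)=(x_0'+y',\,y_n+P(x_0'+y')).\]
Now $y_n\le s(\Theta(y))$, and Lemma \ref{carl} applies to $b=\Theta^*a^-$, with $\beta=\frac12$.

In both cases $\Theta(0)\in\Gamma$. We regard $y=\Theta^{-1}(x)$ as a function of $x$. We decrease $r$ so that $\Theta(B_r)\subset B_{1/2}$, $r\le\frac12$, and $\frac12\le g(y_n)/y_n\le2$ in $B_r$. In the variable $x$, Lemma \ref{carl} reads
\begin{equation}\label{carlx}
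\tau\|e^{\tau\phi_\mu}v/y_n\|_{L^2}\le C\|e^{\tau\phi_\mu}\dv(a\nabla v)\|_{L^2}.
\end{equation}
It holds for $v\in H^2$ compactly supported in $\Theta(B_r)\cap\{s\le-2R/\tau\}$. If $\alpha>0$, it also holds for $v$ compactly supported in $\Theta(B_r)\cap\{s\ge2R/\tau\}$.

Let $\tau$ be large, and set
\[h=2R/\tau,\qquad W=e^{\tau\phi_1},\qquad\mathcal O=\Theta(B_{r/2}),\qquad\mathcal F=\Theta(B_r\setminus B_{r/4}),\]
\[J(i,j)=\|Wu\|_{L^2(\mathcal O\cap\{ih<s<jh\})}.\]
Every ball of radius at most $16h$ which meets $\Theta(B_{r/4})$ lies in $\mathcal O$, and $W$ varies on it by a bounded factor. Where $s<20h$ we have $y_n\le Ch$, and hence $\tau\phi_1\le C-\tau|y|^2/2$. So, with $c_0=r^2/40$,
\begin{equation}\label{far}
W\le C\ \text{ on }\{s<20h\},\qquad\tau^2W\le Ce^{-c_0\tau}\ \text{ on }\mathcal F\cap\{s<20h\}.
\end{equation}
Fix $\zeta\in C^\infty_c(\Theta(B_r))$ equal to one on $\mathcal O$, with $\|\zeta\|_{C^2}\le C$. Let $\chi^\pm_d$ be smooth cutoffs, equal to $0$ where $\pm s<d$ and to $1$ where $\pm s>2d$, with $|D^j\chi_d^\pm|\le Cd^{-j}$ for $j\le2$.

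\emph{Step 2: the lower side.} The function $v=\zeta\chi_h^-u$ is in $H^2$ by interior regularity. We have
\[|\dv(a\nabla v)|\le C(h^{-1}|\nabla u|+h^{-2}|u|),\]
and outside $\mathcal F$ the left side is supported in $\{-2h\le s\le-h\}$. There we use the Caccioppoli inequality on balls of radii $h/4$ and $h/2$ with bounded overlap. On $\mathcal F$ we use \eqref{far}. Then \eqref{carlx} gives
\begin{equation}\label{minus}
\|Wu/y_n\|_{L^2(\mathcal O\cap\{s<-2h\})}\le Ch^{-1}J(-3,0)+Ce^{-c_0\tau}.
\end{equation}
On $\{|s|<20h\}$ we have $|y_n|\le Ch$ if $\alpha>0$, and $|y_n|\le1$ in any case. Therefore
\begin{equation}\label{minus2}
J(-20,-3)\le C_1J(-3,3)+Ce^{-c_0\tau},
\end{equation}
where $C_1=C$ if $\alpha>0$, and $C_1=C\tau$ if $\alpha=0$.

\emph{Step 3: the layer.} Take a maximal $h$-separated set of points $z\in\Gamma$. The balls $B_{4h}(z)$ cover $\mathcal O\cap\{|s|<3h\}$. For those which meet $\Theta(B_{r/4})$, apply \eqref{micro} to $u(z+16h\,\cdot)$. This rescaling preserves Definition \ref{model}. We have
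\[B_{16h}(z)\subset\{|s|<20h\},\qquad z+16hB^*\subset\{3h<s<20h\}.\]
Multiply by $W(z)$, square and sum, and use \eqref{far} on the rest of the layer. We get
\[J(-3,3)\le C\eta J(-20,20)+C\exp(C\eta^{-p})J(3,20)+Ce^{-c_0\tau}.\]
Now $J(-20,20)\le J(-20,-3)+J(-3,3)+J(3,20)$. Choose $\eta=c/(1+C_1)$ with $c$ small. By \eqref{minus2},
\begin{equation}\label{layer}
J(-3,3)\le C_2J(3,20)+Ce^{-c_0\tau},
\end{equation}
where $C_2=C$ if $\alpha>0$, and $C_2=\exp(C\tau^p)$ if $\alpha=0$.

\emph{Step 4: the upper side.} We claim that, for a small constant $c_1$,
\begin{equation}\label{goal}
J(-3,3)\le Ce^{-c_0\tau}\qquad\text{when }\tau=c_1|\log t|^\kappa .
\end{equation}
If $\alpha=0$, then \eqref{cone} and \eqref{far} give $C_2J(3,20)\le\exp(C\tau^p-c\tau^{-p}|\log t|)$. Since $|\log t|=(\tau/c_1)^{2p}$, the claim follows from \eqref{layer}.

Let $\alpha>0$, and let $\ell\ge1$ be a number to be chosen. We write $C_\ell$ for constants which depend on it. Apply \eqref{carlx}, with parameters $\ell\tau$ and $\mu=1/\ell$, to $v=\zeta\chi^+_{h/\ell}u$. The weight is
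\[W_+=\exp\big(\tau(\ell g(y_n)-|y'|^2)\big)=We^{(\ell-1)\tau g(y_n)}.\]
It has the following properties, where $d=cr^2/\ell$ with $c$ small.
\begin{itemize}
\item On $\{s>3h\}$ we have $\tau g\ge1$, so $W_+\ge e^{\ell-1}W$.
\item On $\{0<s<3h/\ell\}$ we have $W_+\le CW$, with $C$ independent of $\ell$.
\item On $\mathcal F\cap\{0<s\le d\}$ we have $W_+\le e^{-\tau r^2/32}$.
\item On $\{s>d\}$ we have $W_+\le e^{\ell\tau}$. By \eqref{cone}, the $H^1$ norm of $u$ there is at most $C_\ell t^{\vartheta_\ell}$ for some $\vartheta_\ell>0$.
\end{itemize}
We estimate $\dv(a\nabla v)$ as in Step 2, now at the scale $h/\ell$, and obtain
\[\ell\tau\,\frac{e^\ell}{h}\,J(3,20)\le C\frac{\ell^2}{h^2}J(0,3)+C_\ell\big(e^{-c_0\tau}+e^{2\ell\tau}t^{\vartheta_\ell}\big).\]
As $\tau h=2R$, this gives
\[J(3,20)\le C\ell e^{-\ell}J(-3,3)+C_\ell\big(e^{-c_0\tau}+e^{2\ell\tau}t^{\vartheta_\ell}\big).\]
Fix $\ell$ so large that $C_2C\ell e^{-\ell}\le\frac12$, and insert this in \eqref{layer}. Then \eqref{goal} holds with $c_1=\vartheta_\ell/(2\ell+c_0)$.

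\emph{Step 5: conclusion.} Let $\tilde B=B_{d_0/4}(\Theta(0)-d_0e_n)$, where the constant $d_0$ is so small that $\tilde B\subset\mathcal O$ and $\phi_1\ge-c_0/2$ on $\tilde B$. For small $t$ the parameter $\tau$ is large, so $\tilde B\subset\{s<-2h\}$. By \eqref{minus} and \eqref{goal}, $\|u\|_{L^2(\tilde B)}\le C\tau e^{-c_0\tau/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

By reflection we may assume that $B\subset Q^+$. Let $v_0\in H^1_0(Q\setminus Z)$ solve the same equation as $v$, so that $\|\nabla v_0\|_{L^2}\le Ct$. Let $u$ be $v-v_0$ minus its mean over $B$. Then $\dv(a\nabla u)=0$ in $Q\setminus Z$, and the Poincar\'e inequality gives
\[\|u\|_{L^2(Q\setminus Z)}\le C,\qquad\|u\|_{L^2(B)}\le Ct .\]
The sets $U^\pm=Q^\pm\setminus Z$ are connected and uniformly Lipschitz. So $U^\pm[d]$ is connected for all $d$ below a fixed threshold.

By \eqref{int} in $U^+$, the norm of $u$ on $U^+[\rho/2]$ is at most $Ct^\vartheta$. This set contains $\frac14B^*$. Since $B_{1/4}$ does not meet $Z$, Lemma \ref{cross} applies to a constant multiple of $u(\cdot/4)$. It bounds $u$ by $C\exp(-c|\log t|^\kappa)$ on a ball of radius $c$ in $U^-[c]$. By \eqref{int} in $U^-$, a bound of the same form holds on $U^-[\rho/2]$.

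The Caccioppoli inequality now gives
\[\|\nabla v\|_{L^2(U[\rho])}\le C\exp(-c|\log t|^\kappa)+Ct.\]
The energy norm of $\nabla v$ is also at most one by hypothesis. Increasing $C$ and decreasing $c$, we obtain the proposition with $\omega(t)\ge t$.\qed

\end{document}
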